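\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tN}{\tilde N}

\begin{document}

\title[Type II bubbling in a competitive Chern-Simons model]
{A short proof of the existence of type II bubbling solutions
to a competitive Chern-Simons model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification: 81T13, 35J47.}

\begin{abstract}
Chen and Lin proved that a competitive Chern-Simons system of rank $2$ in
$\R^2$ has radial non-topological solutions whose two components bubble at
infinity on different scales. We give a short proof of their theorem in its
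full range of parameters. We keep their shooting family and show, by one
differential inequality, that outside a large disk the partial masses of the
two components obey uncoupled logistic equations up to a uniformly small error.
Global existence, the limiting masses and the decay rates all follow from these
equations. No blow-up analysis is needed, and the critical case requires no
separate argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the non-Abelian Chern-Simons system
\begin{equation}\label{system}
\Delta u_k+(1+a_k)\theta_ke^{u_k}-a_k\theta_{3-k}e^{u_{3-k}}=4\pi N_k\delta_0
\quad\text{in }\R^2,\quad k=1,2,
\end{equation}
where
\[
\theta_k:=1-(1+a_k)e^{u_k}+a_ke^{u_{3-k}}.
\]
Here $N_1,N_2\ge0$ are integers, $\delta_0$ is the unit mass at the origin, and
the coupling is \emph{competitive}, that is, $a_1,a_2>0$. This is the
normalized form \cite{HL} of the self-dual equations of rank $2$ (see \cite{D})
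with all vortices at one point. The Lie algebras $A_2$, $B_2$ and $G_2$
correspond to $(a_1,a_2)=(1,1)$, $(2,3)$ and $(5,9)$.

A solution is \emph{topological} if both components tend to $0$ at infinity,
and \emph{non-topological} if both tend to $-\infty$. Solutions of the first
kind were found by Yang \cite{Y}. Solutions of the second kind were obtained by
Ao, Lin and Wei \cite{ALW} as perturbations of solutions of Toda systems. We
are interested in non-topological solutions that lose mass at infinity.

\subsection{Main result}
Put
\[
A=(1+a_1)(1+a_2),\qquad B=a_1a_2 .
\]
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Chen and Lin \cite{CL2}]\label{main}
Let $a_1,a_2>0$ and the integers $N_1,N_2\ge0$ be such that
\begin{equation}\label{nonempty}
3A-4B>0,\qquad (A-4B)(N_1+1)<2a_1(1+a_1)(N_2+1).
\end{equation}
Suppose that $\al_1\ge1$, $\al_2>1$,
\begin{equation}\label{line}
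\begin{split}
&(3A-4B)\al_1+\frac{1+a_1}{a_2}(A-2B)\al_2\\
&\qquad=AN_1+\frac{1+a_1}{a_2}AN_2+\Big(4+2\frac{1+a_1}{a_2}\Big)(A-B),
\end{split}
\end{equation}
and
\begin{equation}\label{gamma}
\ga:=\frac{4B-A}{A}(\al_1-1)+\frac{2a_1}{1+a_2}(\al_2-1)+1>N_1+2 .
\end{equation}
Then there are radial non-topological solutions $(u_{1,n},u_{2,n})$ of
\eqref{system}, and radii $R_{1,n}<R_{3,n}$ at which $u_{1,n}=u_{2,n}$, such
that, as $n\to\infty$,
\[
\sup_{\R^2}u_{2,n}\to-\infty,\qquad R_{1,n}\to\infty,\qquad
R_{3,n}/R_{1,n}\to\infty,
\]
and the following hold.
\begin{itemize}
\item[$(i)$] $u_{1,n}\to U$ in $C^2_{loc}(B(0,R_{1,n}))$, where $U$ is the only
radial function with
\begin{equation}\label{scalar}
\begin{cases}
\Delta U+(1+a_1)e^U-(1+a_1)^2e^{2U}=4\pi N_1\delta_0\quad\text{in }\R^2,\\
U(x)=-2\ga\ln|x|+O(1)\quad\text{as }|x|\to\infty.
\end{cases}
\end{equation}
\item[$(ii)$] The integrals $\int_{R_{1,n}}^{R_{3,n}}re^{u_{1,n}}dr$,
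$\int_0^{R_{1,n}}re^{u_{2,n}}dr$ and $\int_{R_{3,n}}^\infty re^{u_{2,n}}dr$
tend to $0$, while
\begin{align*}
\int_{R_{1,n}}^{R_{3,n}}re^{u_{2,n}}dr&\to
\mu_2:=\frac4{1+a_2}\Big(\frac{a_2}{1+a_1}(\ga+N_1)+N_2+1\Big),\\
\int_{R_{3,n}}^\infty re^{u_{1,n}}dr&\to\mu_1:=\frac4{1+a_1}(\al_1-1).
\end{align*}
\item[$(iii)$] For $k=1,2$ we have $u_{k,n}(r)=-2\al_{k,n}\ln r+O(1)$ as
$r\to\infty$, with constants $\al_{k,n}>1$ that converge to $\al_k$.
\end{itemize}
\end{theorem}

Since $R_{1,n}\to\infty$, assertion $(i)$ means that $u_{1,n}-U\to0$ in $C^2$
on each compact subset of $\R^2$. Condition \eqref{nonempty} only ensures that
admissible pairs $(\al_1,\al_2)$ exist, and it will not appear in the proof.

\subsection{Background and remarks}
Huang and Lin \cite{HL} classified the entire radial solutions of
\eqref{system} by their behavior at infinity. Degree theory then produced
radial solutions with prescribed decay rates $(\al_1,\al_2)$ in a certain open
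region, first for $SU(3)$ by Choe, Kim and Lin \cite{CKL1}, and then for more
general couplings by Chen and Lin \cite{CL1}. Compactness fails on the boundary
of that region in two ways. In bubbling of \emph{type I} one component carries
mass to infinity, and in bubbling of \emph{type II} both do. Theorem \ref{main}
gives type II when $\al_1>1$, and the critical case $\al_1=1$ is the transition
to type I. For $SU(3)$ and $\al_1>1$ the theorem is due to Choe, Kim and Lin
\cite{CKL2}.

In related work, Kuo, Lee and Lin \cite{KLL} constructed type I solutions for
$SU(3)$ without radial symmetry, under a non-degeneracy assumption. Nie
\cite{N} described successive radial bubbles of the integrable Toda systems by
means of their explicit solutions.

Apart from basic ODE theory, we use only the following result, which is already
needed to state Theorem \ref{main}.

\medskip
\noindent{\bf Theorem A.} \cite[Theorem 2.1]{CFL} {\it
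For each integer $N\ge0$ and each $\ga>N+2$, the equation
$\Delta u+e^u(1-e^u)=4\pi N\delta_0$ in $\R^2$ has exactly one radial solution
with $u(x)=-2\ga\ln|x|+O(1)$ as $|x|\to\infty$.}
\medskip

With $N=N_1$, the solution of \eqref{scalar} is $U=u-\ln(1+a_1)$. Its regular
part $V:=U-2N_1\ln|x|$ is smooth on $\R^2$.

\begin{remark}
The proof in \cite{CL2}, whose strategy comes from \cite{CKL2}, follows the
solution through five successive radii defined by intersections and slopes. It
uses three rescaling arguments, the Pohozaev identity of the system, the
classification theorems of \cite{PT} and \cite{HL}, and estimates from
\cite{CL1}. It ends with different arguments for $\al_1=1$ and $\al_1>1$.

We work instead with the masses $M_1,M_2$ contained between a large circle and
the circle of radius $e^t$, and we prove that
\[
\frac{dM_k}{dt}=\frac{1+a_k}2M_k(\mu_k-M_k)+o(1),\qquad k=1,2,
\]
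uniformly in $t$. The left side is positive, so $M_k\le\mu_k+o(1)$. This bound
gives global existence, which is the main difficulty in \cite{CL2}. The
intersection points are located only at the end.
\end{remark}

\begin{remark}
The shooting family \eqref{ivp}, the choice of $\ga$ and the order in which the
bubbles appear are taken from \cite{CKL2,CL2}. The variable $t=\ln r$ is
classical. Comparing $r^2e^{u_k}$ with a quadratic polynomial in the partial
mass, as in Lemma \ref{identities}, is a componentwise form of the Pohozaev
computation and a known device for radial Liouville systems; compare Poliakovsky
and Tarantello \cite{PoT}. The new step is Lemma \ref{separation}, where
inequality \eqref{key} separates the two bubbles before the profile of either
has been identified.
\end{remark}

\section{Construction via shooting and partial masses}

Fix the data of Theorem \ref{main} and write
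\[
\ta_k=\al_k-1,\quad \tg=\ga-1,\quad \tN_k=N_k+1,\quad
D=\frac{2a_2}{1+a_1}(\tg+\tN_1)+2\tN_2 .
\]
Thus $(1+a_1)\mu_1=4\ta_1\ge0$ and $(1+a_2)\mu_2=2D>0$. Relations \eqref{line}
and \eqref{gamma} become
\begin{align*}
\frac{a_2}{1+a_1}\tN_1+\tN_2
&=\frac{a_2}{1+a_1}\,\frac{3A-4B}A\,\ta_1+\frac{A-2B}A\,\ta_2,\\
\frac{a_2}{1+a_1}\tg
&=\frac{a_2}{1+a_1}\,\frac{4B-A}A\,\ta_1+\frac{2B}A\,\ta_2 .
\end{align*}
Their sum is $\frac D2=\frac{2a_2}{1+a_1}\ta_1+\ta_2$, and then \eqref{gamma}
reads $\tg+\ta_1=\frac{a_1}{1+a_2}D$. Equivalently,
\begin{equation}\label{algebra}
a_2\mu_1=D-2\ta_2,\qquad a_1\mu_2=2\tg+2\ta_1 .
\end{equation}

For $\e>0$, let $(u_1,u_2)=(u_{1,\e},u_{2,\e})$ be the maximal radial solution
of \eqref{system} with
\begin{equation}\label{ivp}
\lim_{r\to0}\,(u_1-2N_1\ln r)=V(0),\qquad
\lim_{r\to0}\,(u_2-2N_2\ln r)=\ln\e .
\end{equation}
As in \cite{CL2}, Theorem \ref{main} is obtained in the following more precise
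form.

\begin{theorem}\label{shoot}
For all small $\e>0$ the solution $(u_{1,\e},u_{2,\e})$ is entire, and it has
all the properties listed in Theorem \ref{main}, with $\e\to0$ in place of
$n\to\infty$.
\end{theorem}

Set $t=\ln r$ and $v_k(t)=u_k(e^t)+2t$. Then $e^{v_k}dt=re^{u_k}dr$ and
\begin{equation}\label{ode}
v_k''=-(1+a_k)\theta_ke^{v_k}+a_k\theta_{3-k}e^{v_{3-k}},\qquad k=1,2,
\end{equation}
where $u_k$ and $\theta_k$ are always evaluated at $r=e^t$. From now on $\e$ is
small, $C$ denotes constants independent of $\e$ and $t$, and $o(1)$ denotes
quantities that tend to $0$ as $\e\to0$, \emph{uniformly in $t$} on the
interval under discussion.

The first lemma is continuous dependence on $\e$.

\begin{lemma}\label{core}
For each $R>0$, the solution exists on $(0,R]$ when $\e$ is small, and
$u_1-U\to0$ in $C^2(\overline{B(0,R)})$. Moreover, there is $T=T_\e\to\infty$
such that the solution exists on $(0,e^T]$ and
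\begin{gather}
e^{v_2(T)}<e^{v_1(T)}=o(1),\quad v_1'(T)=-2\tg+o(1),\quad v_2'(T)=D+o(1),
\label{start}\\
e^{2T}\sup_{r\le e^T}e^{u_2(r)}=o(1).\label{inner}
\end{gather}
\end{lemma}

\begin{proof}
Define $w=(w_1,w_2)$ by $e^{u_1}=r^{2N_1}e^{w_1}$ and
$e^{u_2}=\e r^{2N_2}e^{w_2}$. Then \eqref{system} takes the form
$\Delta w=G(r,w,\e)$, where $G$ is smooth, also at $r=0$ and $\e=0$. The
initial value problem is the Volterra equation
\[
w(r)=(V(0),0)+\int_0^r s\ln\frac rs\;G(s,w(s),\e)\,ds .
\]
For $\e=0$ it has the global solution
$w^0=\big(V,\frac{a_2}{1+a_1}(V(0)-V)\big)$. The kernel is bounded for
$s\le r\le R$. So Picard iteration and Gronwall's inequality give, for small
$\e$, a unique solution on $[0,R]$, and $w\to w^0$ uniformly there. The
convergence holds in $C^2(\overline{B(0,R)})$ because
$w'(r)/r=\int_0^1sG(rs,w(rs),\e)\,ds$ and $w''=G-w'/r$.

In particular, for fixed $t=\ln R$ and $\e\to0$,
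\begin{gather*}
e^{v_1(t)}\to R^2e^{U(R)}>0,\qquad R^2\sup_{r\le R}e^{u_2(r)}\to0,\qquad
v_1'(t)\to2+RU'(R),\\
v_2'(t)\to2+2N_2+\frac{a_2}{1+a_1}\big(2N_1-RU'(R)\big).
\end{gather*}
By \eqref{scalar}, $R^2e^{U(R)}\to0$ as $R\to\infty$ and $(rU')'$ is integrable
at infinity. Hence $RU'(R)$ has a limit, which must be $-2\ga$. Choose
$\e_j\downarrow0$ such that, for $\e\le\e_j$ and $t=j$, the four quantities
above are defined and within $1/j$ of their limits, and $v_2(j)<v_1(j)$. Then
take $T=j$ for $\e_{j+1}<\e\le\e_j$.
\end{proof}

For $k=1,2$ we introduce the partial mass and the logistic polynomial
\[
M_k(t)=\int_T^te^{v_k(s)}ds,\qquad P_k(m)=\frac{1+a_k}2\,m(\mu_k-m).
\]
Put $\eta=\ta_2/(2a_2)$. Let $I=[T,T^*)$, $T^*\le\infty$, be the largest
interval of this form on which the solution exists and satisfies
\begin{equation}\label{box}
u_k<0,\qquad M_k<\mu_k+\eta,\qquad k=1,2 .
\end{equation}
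By \eqref{start}, $T^*>T$.

\begin{lemma}\label{identities}
On $I$ we have $|v_k'|\le C$, $e^{u_k}=o(1)$ and $\theta_k=1+o(1)$.
Furthermore,
\begin{align}
v_1'&=-2\tg-(1+a_1)M_1+a_1M_2+o(1)\notag\\
    &=P_1'(M_1)+a_1(M_2-\mu_2)+o(1),\label{s1}\\
v_2'&=D-(1+a_2)M_2+a_2M_1+o(1)\notag\\
    &=P_2'(M_2)+a_2M_1+o(1),\label{s2}\\
e^{v_1}&=P_1(M_1)+a_1\int_T^t(M_2-\mu_2)\,dM_1+o(1),\label{e1}\\
e^{v_2}&=P_2(M_2)+a_2\int_T^tM_1\,dM_2+o(1).\label{e2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{box}, $\theta_k$ and $M_k$ are bounded on $I$. So \eqref{ode} gives
$\int_I|v_k''|\,dt\le C$, and $|v_k'|\le C$ by \eqref{start}. Since
$dM_k=e^{v_k}dt$,
\begin{equation}\label{chain}
e^{v_k(t)}=e^{v_k(T)}+\int_T^tv_k'\,dM_k .
\end{equation}
The right side is at most $C$. Hence $e^{u_k}=e^{v_k-2t}\le Ce^{-2T}=o(1)$ and
$\theta_k=1+o(1)$. Integrating \eqref{ode} from $T$ now gives \eqref{s1} and
\eqref{s2}, where the second form of \eqref{s1} uses \eqref{algebra}. Inserting
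these into \eqref{chain} gives \eqref{e1} and \eqref{e2}. In both integrations
the errors remain $o(1)$, however long $I$ is, because they are integrated
against the measures $dM_k$, which have bounded mass.
\end{proof}

The two equations are coupled only through the integrals in \eqref{e1} and
\eqref{e2}. These will be negligible because $M_1$ does not start to grow until
$M_2$ has finished growing.

\begin{lemma}\label{separation}
There is $\tau=\tau_\e\in(T,T^*]$ such that
\[
M_1=o(1)\ \text{ on }[T,\tau),\qquad M_2=\mu_2+o(1)\ \text{ on }[\tau,T^*).
\]
\end{lemma}

\begin{proof}
Let $\rho=e^{v_1(T)}=o(1)$ and $\tau=\sup\{t\in I: M_1(t)<\sqrt\rho\,\}$. The
first assertion is clear. The second is empty if $\tau=T^*$, so we consider
only those $\e$ for which $\tau<T^*$. Then $M_1(\tau)=\sqrt\rho$, and
\eqref{e2} gives
\begin{equation}\label{early}
e^{v_2}=P_2(M_2)+o(1)\quad\text{on }[T,\tau].
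\end{equation}

{\it Step 1.} We show that $M_2(\tau)=\mu_2+o(1)$.

Since $e^{v_2}>0$, \eqref{early} implies $M_2(\tau)\le\mu_2+o(1)$. Suppose that
$M_2(\tau)\le\mu_2-\delta$ for some fixed $\delta>0$ along a sequence $\e\to0$.
Then \eqref{early} gives $M_2'=e^{v_2}\ge\frac\delta2M_2+o(1)$ on $[T,\tau]$.
With $\Lambda=2a_1/\delta$, the first form of \eqref{s1} therefore yields
\begin{equation}\label{key}
v_1'\le-2\tg+a_1M_2+o(1)\le-\tg+\Lambda M_2'\quad\text{on }[T,\tau].
\end{equation}
Integrating, we get $e^{v_1(t)}\le\rho\,e^{\Lambda\mu_2}e^{-\tg(t-T)}$.
Integrating once more,
\[
\sqrt\rho=M_1(\tau)\le\rho\,e^{\Lambda\mu_2}/\tg ,
\]
which is false for small $\rho$.

{\it Step 2.} We show that $M_2$ increases by only $o(1)$ after $\tau$.

By Step 1 and \eqref{early}, $e^{v_2(\tau)}=o(1)$. On $[\tau,T^*)$ we have
$M_2\ge\mu_2+o(1)$ and $M_1<\mu_1+\eta$. So \eqref{s2} and \eqref{algebra} give
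\[
v_2'\le-D+a_2(\mu_1+\eta)+o(1)=-\tfrac32\ta_2+o(1)\le-\ta_2
\]
there. Hence $\int_\tau^{T^*}e^{v_2}dt\le e^{v_2(\tau)}/\ta_2=o(1)$.
\end{proof}

\begin{lemma}\label{global}
For small $\e$ we have $T^*=\infty$, and
\begin{equation}\label{logistic}
M_k'=e^{v_k}=P_k(M_k)+o(1)\quad\text{on }[T,\infty),\qquad k=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
Split the integrals $\int_I|M_2-\mu_2|\,dM_1$ and $\int_IM_1\,dM_2$ at $\tau$.
On $[T,\tau)$, both $M_1$ and the mass of $dM_1$ are $o(1)$. On $[\tau,T^*)$,
both $M_2-\mu_2$ and the mass of $dM_2$ are $o(1)$. The remaining factors are
bounded, so both integrals are $o(1)$. Thus \eqref{e1} and \eqref{e2} give
\eqref{logistic} on $I$.

Since $e^{v_k}>0$, it follows that $M_k\le\mu_k+o(1)$ on $I$. Also
$e^{u_k}=o(1)$, so the inequalities \eqref{box} hold on $I$ with a fixed
margin. If $T^*$ were finite, the bound $|v_k'|\le C$ would allow us to
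continue the solution past $T^*$ with \eqref{box} still valid. This contradicts
the maximality of $I$.
\end{proof}

\begin{lemma}\label{limits}
For $k=1,2$ we have $M_k(\infty)\to\mu_k$ as $\e\to0$. For each small $\e$
there are $\beta_k=\beta_{k,\e}>0$ with $v_k(t)=-2\beta_kt+O(1)$ as
$t\to\infty$, and $\beta_k\to\ta_k$ as $\e\to0$.
\end{lemma}

\begin{proof}
Put $m_k=M_k(\infty)\le C$. By \eqref{ode}, $v_k''$ is integrable on
$[T,\infty)$, so $v_k'$ has a limit $-2\beta_k$. Since $e^{v_k}$ is integrable,
$\beta_k\ge0$ and $\liminf_{t\to\infty}e^{v_k}=0$. Letting $t\to\infty$ in
\eqref{logistic}, \eqref{s2} and \eqref{s1}, we find $P_k(m_k)=o(1)$ and
\begin{align*}
0\ge-2\beta_2&=P_2'(m_2)+a_2m_1+o(1),\\
0\ge-2\beta_1&=P_1'(m_1)+a_1(m_2-\mu_2)+o(1).
\end{align*}
The only zero of $P_k$ at which $P_k'\le0$ is $\mu_k$, and this remains true
if $\mu_k=0$. Hence the first line gives $m_2\to\mu_2$, and then the second
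gives $m_1\to\mu_1$. Consequently $-2\beta_1\to P_1'(\mu_1)=-2\ta_1$ and
$-2\beta_2\to-D+a_2\mu_1=-2\ta_2$.

Now fix a small $\e$. Then $\beta_2>0$, so $e^{v_2}$ decays exponentially. By
\eqref{ode} and $\theta_k=1+o(1)$, we have $v_1''\le2a_1e^{v_2}$. If $\beta_1$
were $0$, then $v_1'(t)\ge-2a_1\int_t^\infty e^{v_2}ds$. The right side is
integrable at infinity, so $v_1$ would be bounded below, contrary to
$m_1<\infty$. Thus $\beta_1>0$ as well. Now \eqref{ode} shows that $v_k''$
decays exponentially, and two integrations give $v_k(t)=-2\beta_kt+O(1)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{shoot}]
The solution is entire by Lemma \ref{global}. Lemma \ref{core} gives $(i)$.
Lemma \ref{limits} gives $(iii)$ with $\al_{k,\e}=1+\beta_k$, so the solution
is non-topological. By \eqref{inner} and Lemma \ref{identities},
$\sup_{\R^2}u_2\to-\infty$. It remains to find the intersection points and to
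prove $(ii)$.

Define $\sigma$ by $M_2(\sigma)=\mu_2/2$, which is possible by Lemma
\ref{limits}. Lemma \ref{separation} shows that $\sigma<\tau$ and
$M_1(\sigma)=o(1)$. So by \eqref{logistic},
\[
e^{v_1(\sigma)}\to0,\qquad e^{v_2(\sigma)}\to P_2(\mu_2/2)>0 .
\]
Let $(t_1,t_3)$ be the component of $\{t>T:v_1(t)<v_2(t)\}$ that contains
$\sigma$. By \eqref{start}, $t_1>T$. Since $t_1<\tau$ and $e^{v_1}<e^{v_2}$ on
$(t_1,t_3)$, Lemma \ref{separation} gives
\begin{equation}\label{m1small}
M_1(t_3)\le M_1(\tau)+\int_\tau^\infty e^{v_2}dt=o(1),
\end{equation}
where the integral is $0$ if $\tau=\infty$. Suppose that $t_3=\infty$ along a
sequence $\e\to0$. Then $\beta_1\ge\beta_2$, so $\ta_1\ge\ta_2>0$ and
$M_1(t_3)\to\mu_1>0$, contrary to \eqref{m1small}. Hence $t_3<\infty$ for small
$\e$, and $u_1=u_2$ at the radii $R_{1,\e}=e^{t_1}$ and $R_{3,\e}=e^{t_3}$.

By \eqref{logistic} and \eqref{m1small}, for $j=1,3$ we have
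$e^{v_2(t_j)}=e^{v_1(t_j)}=o(1)$, and therefore $P_2(M_2(t_j))=o(1)$. As
$M_2(t_1)<\mu_2/2<M_2(t_3)$, this means that
\begin{equation}\label{m2}
M_2(t_1)\to0,\qquad M_2(t_3)\to\mu_2 .
\end{equation}
Also $\int_0^{e^T}re^{u_2}dr\to0$ by \eqref{inner}. Since $re^{u_k}dr=dM_k$,
the five limits in $(ii)$ follow from this, \eqref{m1small}, \eqref{m2} and
$M_k(\infty)\to\mu_k$.

Finally, $R_{1,\e}>e^T\to\infty$, and $|v_2'|\le C$ gives
\[
C\ln\frac{R_{3,\e}}{R_{1,\e}}\ge C(\sigma-t_1)\ge
v_2(\sigma)-v_2(t_1)\to\infty .\qedhere
\]
\end{proof}

\begin{remark}
The version of Theorem \ref{shoot} in \cite{CL2} also records the inequality
$J(\al_{1,\e}-1,\al_{2,\e}-1)>J(\tN_1,\tN_2)$, where
\begin{align*}
J(x,y)&=\frac{a_2(1+a_2)}2x^2+a_1a_2xy+\frac{a_1(1+a_1)}2y^2\\
&=\frac{a_2(A-B)x^2+a_1\big(a_2x+(1+a_1)y\big)^2}{2(1+a_1)} .
\end{align*}
By $(iii)$ it suffices to check it at $(\al_1,\al_2)$, and we repeat the
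computation of \cite{CL2} for completeness. The form $J$ is unchanged when $y$
is replaced by $-y-\frac{2a_2}{1+a_1}x$, or $x$ by $-x-\frac{2a_1}{1+a_2}y$. So
\eqref{algebra} and the definition of $D$ give
\[
J(\ta_1,\ta_2)=J(\ta_1,-\tfrac D2)=J(\tg,-\tfrac D2)
=J(\tN_1,\tN_2)+\frac{a_2(A-B)}{2(1+a_1)}\big(\tg^2-\tN_1^2\big).
\]
The last term is positive by \eqref{gamma}.
\end{remark}

\end{document}
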